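\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\musupp}{\mu\mathrm{supp}}
\newcommand{\muhom}{\mu\mathit{hom}}
\DeclareMathOperator{\re}{Re}

\title{Sheaf quantization from a three-term relation}
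\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwagaki proved that the spectral curve of a Schr\"odinger equation has a sheaf quantization whose microlocalization in degree zero is the Voros local system. We give a simpler proof.

The sheaf is the kernel of one explicit morphism, which imposes the relation $a_1+a_2+a_3=0$ along the Stokes graph. The proof uses neither WKB solutions nor connection formulas, and the turning points are handled by a Lipschitz bound.
\end{abstract}

\section{Introduction}
Following Tamarkin~\cite{Tam}, a Lagrangian submanifold $L\subset T^*C$ is quantized by a sheaf on $C\times\bR_t$ whose microsupport lies over $L$. Such a sheaf determines local systems on $L$ by microlocalization. When $L$ is not exact, the Liouville form has only local primitives on $L$. Kuwagaki~\cite{Kuw20} handled this by using all the primitives at once, that is, by working with sheaves equivariant under the translations of $t$. His main theorem concerns the spectral curve of a Schr\"odinger equation, on which exact WKB analysis singles out the Voros local system.

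\begin{theorem}[\cite{Kuw20}]\label{thm:main}
Let $\cM$ be a rank $2$ meromorphic flat $\hbar$-connection on a Riemann surface $C$ satisfying Assumption~\ref{ass}. If $\hbar_0\in\bC^\times$ is generic and sufficiently small, then the spectral curve of $\cM$ has a sheaf quantization at $\hbar_0$ in $\Sh^\bR_{\tau>0}(C\times\bR_t)$ such that the $0$-th cohomology of its microlocalization is the Voros local system.
\end{theorem}

The proof in \cite[\S\S7--8]{Kuw20} starts from sheaves on the Stokes regions, indexed by the sheets of a fourfold cover. It glues them by three kinds of isomorphisms, whose consistency comes from the Borel resummation of WKB solutions and Voros' connection formula. It then extends the result across the turning points by an $\mathrm{Ext}^1$ class, appeals to the local model of \cite{TZ} for the microsupport there, and computes the monodromy cycle by cycle.

We replace this by one formula. Cut $L$ along one of the two lifts of each Stokes curve. Over every point of the Stokes graph, turning points included, the cut surface has exactly three points. Our sheaf consists of those sections of a tautological sheaf on the cut surface whose three values add up to zero (Definition~\ref{def:S}). There is no cocycle condition to check and nothing to extend across the turning points. The formula can be twisted by any rank one local system, and twisting it twists the microlocalization in the same way. So no monodromy has to be computed either, and we obtain the following.

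\begin{theorem}\label{thm:general}
Let $\phi$ be a saddle-free GMN quadratic differential on $C$ with spectral curve $L$. Let $b$ be a normalized brane structure on $L$ (these exist), and let $\cL$ be a rank one local system on $L$. Then there is an equivariant sheaf $S$ on $C\times\bR_t$ with $\musupp(S)=L$ and $\cH^0\mu_b(S)\cong\cL$.
\end{theorem}

Theorem~\ref{thm:main} is the case where $\cL$ is the Voros local system. Apart from general microlocal sheaf theory, the proof quotes one fact: without saddle trajectories, every Stokes curve ends at a pole. Borel summation of periods is needed only to define the Voros local system. The proof occupies \S\ref{sec:proof}, after definitions in \S\S\ref{sec:cat}--\ref{sec:schr}. In \S\ref{sec:comp}, which is not part of the proof, we check that the solutions of $\cM$ obey the same relation.

\begin{remark}
The category and the local sheaves $\bigoplus_c\bC_{t+f\geq c}$ are those of \cite{Kuw20}, as is the use of restriction maps between them along Stokes curves. The same gluing is used in \cite{Kuw22}. Starting from an arbitrary local system on $L$ is the idea of the non-abelianization of Gaiotto--Moore--Neitzke~\cite{GMN}, and Kuwagaki~\cite{Kuw24} already glues sheaf quantizations along spectral networks without solving an equation. Ike--Kuwagaki~\cite{IK} give a general obstruction theory for sheaf quantization, and Nho~\cite{Nho} treats non-abelianization by Floer theory. Our contribution is the kernel formula and the short verification it permits.
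\end{remark}

\begin{remark}
The three-term relation is the classical one among the three recessive solutions of the Airy equation. At a turning point our sheaf is a plane with three lines, as in the model of Treumann--Zaslow~\cite{TZ}. Related presentations of sheaves by bipartite graphs appear in \cite{STWZ,GK}. None of these results is used below.
\end{remark}

\subsection*{Notation}
\begin{enumerate}
\item (Sheaves) Coefficients are in $\bC$. For a locally closed set $Z$, the sheaf $F_Z$ is the restriction of $F$ to $Z$ extended by zero. We write $\bC_{t+f\geq0}$ for $\bC_{\{t+f\geq0\}}$.
\item (The variable $t$) A map and its product with the identity of $\bR_t$ have the same name. For a sheaf $F$ on $X\times\bR_t$ and $A\subset X$, the symbols $F|_A$ and $F_A$ refer to $A\times\bR_t$.
\item (Covectors) On a Riemann surface, $\xi\,dz$ is identified with the real covector $\re(\xi\,dz)$. The real Liouville form is $\lambda$.
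\item (Planck constant) $\hbar$ is a variable and $\hbar_0$ is a fixed nonzero value of it.
\end{enumerate}

\section{Microlocal category}\label{sec:cat}
This section recalls the terms in Theorem~\ref{thm:main} from \cite[\S\S2--3]{Kuw20}, together with the general facts we use.

\subsection{Equivariant sheaves}
Let $X$ be a manifold, and write $(x,t;\xi,\tau)$ for points of $T^*(X\times\bR_t)$. The discrete group $\bR$ acts on $X\times\bR_t$ by the translations $T_c$. The microsupport $\MS$ of an equivariant sheaf is that of the underlying sheaf. The category $\Sh^\bR_{\tau>0}(X\times\bR_t)$ is the derived category of equivariant sheaves modulo the objects with $\MS\subset\{\tau\leq0\}$. Put
\[
\musupp(F):=\rho\bigl(\MS(F)\cap\{\tau>0\}\bigr),\qquad \rho(x,t;\xi,\tau):=(x,\xi/\tau).
\]
We call $F$ a \emph{sheaf quantization} of $L\subset T^*X$ if $\musupp(F)=L$. All our objects will be ordinary equivariant sheaves, placed in degree $0$.

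We need three standard estimates.
\begin{enumerate}
\item[(S1)] In a short exact sequence, the microsupport of each term lies in the union of the other two. For a direct sum, $\MS(\bigoplus_iF_i)$ is the closure of $\bigcup_i\MS(F_i)$ \cite[Proposition 5.1.3, Exercise V.7]{KS}; see also \cite[\S3]{GV}.
\item[(S2)] If $f$ is smooth, the nonzero covectors of $\MS(\bC_{t+f\geq0})$ are the $(x,-f(x);\tau\,df,\tau)$ with $\tau>0$. If $f$ is $k$-Lipschitz on an open subset of $\bR^n$, then $\MS(\bC_{t+f\geq0})\subset\{|\xi|\leq k\tau\}$, because $\{t+f\geq0\}$ is locally stable under adding the cone $\{t\geq k|x|\}$ \cite[Propositions 5.3.3 and 5.3.8]{KS}.
\item[(S3)] Let $j$ be the inclusion of a punctured ball $U\setminus\{0\}$ into $U$, and let $F$ be a sheaf on $(U\setminus\{0\})\times\bR_t$. If $(0,t;\xi,\tau)\in\MS(j_!F)$, then there are $(x_n,t_n;\xi_n,\tau_n)\in\MS(F)$ with $x_n\to0$, $\tau_n\to\tau$ and $|x_n||\xi_n|\to0$ \cite[Proposition 6.3.2, Remark 6.2.8]{KS}.
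\end{enumerate}

\subsection{Brane structure and microlocalization}\label{ss:brane}
Let $L\subset T^*X$ be a connected Lagrangian submanifold. A \emph{primitive} is a local function $f$ on $L$ with $df=\lambda|_L$. It lifts its domain to the conic Lagrangian
\[
\Lambda_f:=\{(x,-f(x,\xi);\tau\xi,\tau)\mid (x,\xi)\in L,\ \tau>0\}.
\]
The Kashiwara--Schapira stacks of the $\Lambda_f$, identified with each other by translations, descend to a stack on $L$. A \emph{brane structure} is a simple global object $b$ of this stack. For instance, a grading and a relative Pin structure determine one. Simple objects exist locally, are locally unique up to shift, and have automorphism sheaf $\bC^\times$ \cite[Part 10]{Gui}. Hence the obstructions to a brane structure lie in $H^1(L,\bZ)$ and $H^2(L,\bC^\times)$, and two brane structures differ by a shift and a rank one local system.

Let $F$ be an equivariant sheaf with $\musupp(F)\subset L$. Its \emph{microlocalization} $\mu_b(F)$ is given locally by $\muhom(b,F)|_{\Lambda_f}$. This complex is conic, so it descends to $L$, and equivariance makes it independent of $f$. Its cohomology sheaves are locally constant. Indeed, by \cite[Corollary 6.4.3]{KS} the microsupport of $\muhom(b,F)$ corresponds, under the symplectic form, to vectors in $T\rho^{-1}(L)=T\Lambda_f\oplus\bR\partial_t$. On $\Lambda_f$ it therefore consists of multiples of $d\tau$, and after descent to $L$ it lies in the zero section.

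Let $L^\circ\subset L$ be the open set where $L\to X$ is a local diffeomorphism, and suppose that it is nonempty and connected. On $L^\circ$ we regard primitives as local functions on $X$. The sheaves $\bC_{t+f\geq0}$ then form a brane structure $b^\circ$ on $L^\circ$. The functor $\mu_{b^\circ}$ is Sato's microlocalization along the hypersurface $\{t+f=0\}$, so by \cite[Theorem 4.3.2, Proposition 4.4.3]{KS} its $0$-th cohomology is
\[
m(F):=\Gamma_{\{t+f\geq0\}}(F)|_{\{t+f=0\}},
\]
the sheaf of germs along $\{t+f=0\}$ of sections supported in $\{t+f\geq0\}$. We call $b$ \emph{normalized} if $b|_{L^\circ}$ differs from $b^\circ$ by a local system in degree $0$. This is the grading used in \cite[\S8.3]{Kuw20}. For normalized $b$ we have
\begin{equation}\label{eq:eps}
\cH^0\mu_b(F)|_{L^\circ}\cong\varepsilon_b\otimes m(F),
\end{equation}
where $\varepsilon_b$ is a rank one local system on $L^\circ$ that does not depend on $F$.

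\section{Schr\"odinger equations}\label{sec:schr}
Let $C$ be a compact connected Riemann surface. A meromorphic quadratic differential on $C$ is \emph{GMN} if it has at least one zero and one pole, all zeros are simple, and all poles have order at least $2$. The hypothesis of \cite{Kuw20} is the following.

\begin{assumption}\label{ass}
$\cM$ is of Schr\"odinger type: it is the connection of an equation
\[
\bigl((\hbar\partial_z)^2-Q\bigr)\psi=0,\qquad Q=\textstyle\sum_{i=0}^kQ_i(z)\hbar^i .
\]
The quadratic differential $Q_0\,dz^2$ is GMN. Moreover $\cM$ is WKB-regular, which means the following. Every pole of a $Q_i$ is a pole of $Q_0$. At a pole of $Q_0$ of order $n\geq3$, the $Q_i$ with $i\geq1$ have pole order less than $1+n/2$. At a double pole $z=0$, we have $Q_2=-\frac1{4z^2}(1+O(z))$, and the other $Q_i$ with $i\geq1$ have at most simple poles.
\end{assumption}

\subsection{Stokes geometry}\label{ss:stokes}
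Let $\phi$ be GMN, with set of poles $M$, and put $X:=C\setminus M$. The zeros of $\phi$ are the \emph{turning points}. The \emph{spectral curve} is
\[
L:=\{(\xi\,dz)^2=\phi\}\subset T^*X.
\]
It is a smooth connected noncompact surface, closed in $T^*C$. The projection $\pi\colon L\to X$ is a double cover branched over the turning points, and $L^\circ$ is the complement of the finitely many ramification points. For the connection $\cM$ we take $\phi=\hbar_0^{-2}Q_0\,dz^2$. A sheaf quantization \emph{at $\hbar_0$} is by definition a sheaf quantization of this $L$, which is identified with the spectral curve of $\cM$ by rescaling.

Near a turning point $v$ there are coordinates $z$ on $X$ and $w$ on $L$ with
\begin{equation}\label{eq:coord}
\phi=\tfrac94z\,dz^2,\qquad z=w^2,\qquad \lambda|_L=d\re w^3 .
\end{equation}
A trajectory is a maximal curve in $X$, avoiding the zeros, along which $\sqrt\phi$ is real. The three trajectories leaving $v$, in the directions $\arg z=2\pi k/3$ $(k=1,2,3)$, are its \emph{Stokes curves}. We call $\phi$ \emph{saddle-free} if no trajectory has a turning point at both ends. Along such a trajectory $\int\sqrt\phi$ would be real and nonzero, and there are only countably many integrals of $\sqrt{Q_0}\,dz$ between turning points. So $\hbar_0^{-2}Q_0\,dz^2$ is saddle-free for all but countably many values of $\arg\hbar_0$. This is the meaning of \emph{generic}.

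\begin{theorem}[{\cite{Str}, \cite[\S3.4 and Lemma 3.1]{BS}}]
If $\phi$ is GMN and saddle-free, then every Stokes curve tends to a pole.
\end{theorem}

Assume from now on that $\phi$ is saddle-free. Then $v$ and its three Stokes curves form a properly embedded tripod $Y_v\subset X$, whose legs we number by $k$. The tripods are disjoint, and their union $G$ is the \emph{Stokes graph}. The form $\lambda$ does not vanish along a lift of a leg to $L$, and it has opposite signs on the two lifts. So primitives strictly increase away from $v$ along one lift, called \emph{ascending}, and strictly decrease along the other, called \emph{descending}.

\subsection{Voros symbol}
The Riccati equation $\hbar^2(P'+P^2)=Q$ has formal solutions $P^\pm=\pm\hbar^{-1}\sqrt{Q_0}+\cdots$. Put $P_{od}:=(P^+-P^-)/2$. Then $P_{od}\,dz$ is a formal series of $1$-forms on $L$ with poles only at the ramification points. It is odd under the exchange of sheets, so it has no residues there, and $V_\gamma:=\oint_\gamma P_{od}\,dz$ is defined for $\gamma\in H_1(L,\bZ)$.

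Under Assumption~\ref{ass}, each $V_\gamma$ is Borel summable in every saddle-free direction (Koike--Sch\"afke; see \cite[Corollary 2.21]{IN}). Since $H_1(L,\bZ)$ is finitely generated, all the sums $V_\gamma(\hbar_0)$ are defined once $|\hbar_0|$ is small. The \emph{Voros local system} is the rank one local system on $L$ with monodromy $\gamma\mapsto e^{V_\gamma(\hbar_0)}$.

\section{Sheaf quantizations associated to local systems on the spectral curve}\label{sec:proof}
Throughout this section, $\phi$ is GMN and saddle-free, and $\cV$ is a rank one local system on $L$.

\subsection{Construction}
Over a connected and simply connected open subset of $L$, consider the sheaf
\begin{equation}\label{eq:E}
E:=\bigoplus_f\cV\otimes\bC_{t+f\geq0},
\end{equation}
where $f$ runs over all the primitives on that subset. Restriction to a smaller such subset is a bijection on primitives, so \eqref{eq:E} defines a sheaf on $L\times\bR_t$. It is equivariant, since translations permute the summands.

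Let $\Gamma\subset L$ be the union of the descending lifts and the ramification points. Let $\nu\colon\bar L\to L$ be the surface with boundary obtained by cutting $L$ along $\Gamma$. A point on an edge of $\Gamma$ is replaced by two points, one on each bank, and a ramification point is replaced by three corners. Put $p:=\pi\nu\colon\bar L\to X$. This map is proper with finite fibers, so $p_*$ commutes with direct sums and its stalks are the sums over the fibers.

In the coordinates \eqref{eq:coord}, the three corners are $|\arg w-2\pi k/3|\leq\pi/3$. Each contains the ascending lift of one leg and is bounded by descending lifts of the other two. Hence $p^{-1}(Y_v)$ is the disjoint union of the images of three sections
\[
s_1,s_2,s_3\colon Y_v\to\bar L,
\]
where $s_k$ is ascending over the $k$-th leg and follows banks of the cut over the other two legs. Let $s_0\colon Y_v\to\Gamma$ be the inverse of $\pi$.

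Since $\pi^{-1}(Y_v)$ is a tree, $\cV$ is constant on it, and \eqref{eq:E} holds over it with $f$ running over the primitives continued along the tree. For each such $f$ we have $f\circ\nu s_k\geq f\circ s_0$. The restriction maps $\bC_{t+f\circ\nu s_k\geq0}\to\bC_{t+f\circ s_0\geq0}$ therefore add up to an equivariant morphism
\[
r_k\colon s_k^{-1}\nu^{-1}E\longrightarrow s_0^{-1}E
\]
of sheaves on $Y_v\times\bR_t$. It is the identity over the two legs where $\nu s_k=s_0$.

\begin{definition}\label{def:S}
The equivariant sheaf $S_\cV$ on $X\times\bR_t$ is
\[
S_\cV:=\ker\Bigl(p_*\nu^{-1}E\longrightarrow\bigoplus_v s_0^{-1}E\Bigr),\qquad
a\longmapsto\bigl(r_1(a\circ s_1)+r_2(a\circ s_2)+r_3(a\circ s_3)\bigr)_v ,
\]
where the $v$-th summand is extended by zero from $Y_v\times\bR_t$.
\end{definition}

\subsection{Microsupport}
Let $U\subset X$ be a disc without turning points, and let $U_+,U_-\subset L$ be the two sheets over it. We write $E_\pm$ for $E|_{U_\pm}$, viewed as a sheaf on $U\times\bR_t$.

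\begin{lemma}\label{lem:split}
Every point of $X$ other than a turning point lies in a disc $U$ on which $S_\cV|_U\cong E_+\oplus E_-$ equivariantly.
\end{lemma}
\begin{proof}
Off $G$ this is an equality. Around a point of a leg, choose $U$ so that $G\cap U$ is an arc dividing $U$ into two relatively closed halves $U'$ and $U''$. Let $U_-$ be the sheet containing the descending lift. Continuation through $\pi^{-1}(Y_v)$ identifies $\cV$ on the two sheets, and pairs each primitive $f_+$ on $U_+$ with a primitive $f_-$ on $U_-$. The function $f_+-f_-$ is independent of the pair and positive on the arc. Shrink $U$ so that it is positive on $U$. The restriction maps then define $r\colon E_+\to E_-$ over all of $U$.

Since $p^{-1}(U)=U\sqcup U'\sqcup U''$, Definition~\ref{def:S} reads
\[
S_\cV|_U=\bigl\{(a,e',e'')\in E_+\oplus(E_-)_{U'}\oplus(E_-)_{U''}\bigm| r(a)+e'+e''=0\text{ over }U'\cap U''\bigr\}.
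\]
The equivariant morphism
\begin{equation}\label{eq:split}
E_+\oplus E_-\longrightarrow S_\cV|_U,\qquad (a,e)\longmapsto(a,\ e-r(a),\ -e)
\end{equation}
is bijective on the stalks over the arc and over each open half.
\end{proof}

\begin{lemma}\label{lem:turn}
Over a turning point, $\MS(S_\cV)\subset\{\xi=0,\ \tau\geq0\}$.
\end{lemma}
\begin{proof}
Work on a small disc $U=\{|z|<\delta\}$ in the coordinates \eqref{eq:coord}. Put $f:=\re w^3$ and $h(z):=|\re z^{3/2}|$. The corners of $\bar L$ project homeomorphically onto the closed sectors
\[
W_k:=\{z\in U\mid |\arg z-2\pi k/3|\leq2\pi/3\}\cup\{0\},\qquad k=1,2,3.
\]
The set $\{h>0\}$ has the three components $O_k:=\{z\neq0,\ |\arg z-2\pi k/3|<\pi/3\}\subset W_k$. On the corner over $W_k$, we have $f=h$ over $O_k$ and $f=-h$ elsewhere.

The primitives over $U$ are the functions $f-c$. After trivializing $\cV$, we therefore have $S_\cV|_U=\bigoplus_{c\in\bR}T_cF$, where
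\[
F:=\ker\bigl(\bC_{Z_1}\oplus\bC_{Z_2}\oplus\bC_{Z_3}\xrightarrow{\ \text{sum}\ }\bC_{Z_0}\bigr),
\]
with $Z_k:=\{z\in W_k,\ t+f\geq0\}$ and $Z_0:=\{z\in Y_v\cap U,\ t\geq h\}$. We determine $F$ on three sets.
\begin{itemize}
\item On $\{t<-h\}$ it is zero.
\item The set $\{-h\leq t<h\}$ has one component over each $O_k$. That component lies in $Z_k$ and misses the other three sets, so $F$ is constant of rank one on it.
\item On $\{t\geq h\}$, the constant sheaf with stalk $\{a_1+a_2+a_3=0\}\subset\bC^3$ maps to $F$. This map is bijective on stalks: a point of $Y_v$ lies in all three sectors $W_k$, any other point lies in exactly two, and two of the $a_k$ determine the third.
\end{itemize}
We obtain the first of the exact sequences
\[
0\to\bC_{-h\leq t<h}\to F\to\bC^{\,2}_{t\geq h}\to0,\qquad
0\to\bC_{-h\leq t<h}\to\bC_{t\geq-h}\to\bC_{t\geq h}\to0 .
\]
The function $h$ is $\frac32\sqrt\delta$-Lipschitz on $U$. By (S1) and (S2), the microsupport of $F$, and hence that of $S_\cV|_U$, lies in $\{|\xi|\leq\frac32\sqrt\delta\,\tau\}$. Now let $\delta\to0$.
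\end{proof}

Let $j\colon X\to C$ be the inclusion.

\begin{theorem}\label{thm:SQ}
The sheaf $j_!S_\cV$ is a sheaf quantization of $L$.
\end{theorem}
\begin{proof}
Away from the turning points, Lemma~\ref{lem:split}, (S1) and (S2) show that the nonzero covectors of $\MS(S_\cV)$ form exactly $\rho^{-1}(L^\circ)$. By Lemma~\ref{lem:turn} and the closedness of the microsupport, the nonzero covectors over all of $X$ form exactly $\rho^{-1}(L)$.

Let $z=0$ be a pole. Since its order is at least $2$, there is $c>0$ with $|z||\xi|\geq c$ on $L$ near the pole. Thus $|z||\xi|\geq c|\tau|$ on $\MS(S_\cV)$ near the pole. By (S3), every point of $\MS(j_!S_\cV)$ over $z=0$ has $\tau=0$.
\end{proof}

\begin{remark}
The quantization is also simple, as in \cite[\S8.1]{Kuw20}: over a small disc of $X$ it has the form $\bigoplus_cT_cF$, where $\MS(F)\cap\{\tau>0\}$ is one lift $\Lambda_f$ of $L$ and $F$ is simple along it. Away from the turning points this is Lemma~\ref{lem:split}. Near $v$, take $F$ as in Lemma~\ref{lem:turn}. It splits by \eqref{eq:split} away from $v$, it is constant near $(v,t)$ for $t\neq0$, and its microsupport over $v$ has $\xi=0$. So $\MS(F)\cap\{\tau>0\}=\Lambda_f$, and simplicity propagates along this connected Lagrangian \cite[\S7.5]{KS}.
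\end{remark}

\subsection{Microlocalization}
Let $\kappa$ be the rank one local system on $L^\circ$ obtained from the constant sheaf on $L\setminus\Gamma$ by joining the two banks of each cut with the sign $-1$.

\begin{proposition}\label{prop:m}
We have $m(S_\cV)\cong\kappa\otimes\cV|_{L^\circ}$.
\end{proposition}
\begin{proof}
Take $U$ as in Lemma~\ref{lem:split}. Let $f$ be a primitive on one sheet, and $g$ a primitive on either sheet. The sheaf $\bC_{t+g\geq0}$ has a nonzero germ at $(z,-f(z))$ supported in $\{t+f\geq0\}$ if and only if $g(z)=f(z)$ and $g\leq f$ near $z$. In that case $dg=df$ at $z$, so $g$ belongs to the same sheet and $g=f$. A germ of a direct sum is supported in a closed set exactly when its components are. Hence $m(E_\pm)$ is $\cV$ on $U_\pm$ and zero on $U_\mp$. In particular $m(r)=0$.

Off $\pi^{-1}(G)$, this identifies $m(S_\cV)$ with $\cV$. Near a leg, \eqref{eq:split} gives a second identification. Since $m(r)=0$, the two are related by $(a,e)\mapsto(a,e)$ over the interior of $U'$ and by $(a,e)\mapsto(a,-e)$ over the interior of $U''$. So the first identification extends across the ascending lifts and changes sign across the descending ones.
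\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
We first check that a normalized brane structure exists. The obstruction in $H^1(L,\bZ)$ vanishes on $L^\circ$ because of $b^\circ$, and $H^1(L,\bZ)\to H^1(L^\circ,\bZ)$ is injective. Also $H^2(L,\bC^\times)=0$, as $L$ is a connected noncompact surface. So a brane structure exists, and a shift normalizes it.

Let $b$ be any normalized brane structure. By Theorem~\ref{thm:SQ} and \S\ref{ss:brane}, $\cH^0\mu_b(S_\cV)$ is a local system on $L$. By \eqref{eq:eps} and Proposition~\ref{prop:m}, its restriction to $L^\circ$ is $\varepsilon_b\otimes\kappa\otimes\cV$. Taking $\cV$ trivial, we see that $\varepsilon_b\otimes\kappa$ extends to a rank one local system $\eta$ on $L$. Since $\pi_1(L^\circ)\to\pi_1(L)$ is surjective, it follows that
\[
\cH^0\mu_b(S_\cV)\cong\eta\otimes\cV\qquad\text{for every }\cV .
\]
Thus $S:=j_!S_{\eta^{-1}\otimes\cL}$ has the properties required in Theorem~\ref{thm:general}. For Theorem~\ref{thm:main}, take $\phi=\hbar_0^{-2}Q_0\,dz^2$ and let $\cL$ be the Voros local system.
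\end{proof}

\section{Comparison with WKB solutions}\label{sec:comp}
We close by relating Definition~\ref{def:S} to the differential equation. Omit the variable $t$ from that definition and replace $E$ by $\cV$. The result is a sheaf $N(\cV)$ on $X$. By \eqref{eq:split} and the case $t\geq h$ of Lemma~\ref{lem:turn}, it is a local system of rank $2$. Let $\Sol$ be the local system of solutions of $\cM$ at $\hbar_0$.

We now use the results of exact WKB analysis that the proof avoided \cite{Vor,AKT}, \cite[\S2]{IN}. For generic small $\hbar_0$, the Borel sums of the formal solutions $P_{od}^{-1/2}\exp\int P_{od}\,dz$, normalized at turning points, give a basis of $\Sol$ on each component of $X\setminus G$, indexed by the sheets. When a solution is continued across a Stokes curve, its coefficient on the ascending sheet is unchanged, and its other coefficient changes by a constant multiple of that one.

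\begin{proposition}
We have $\Sol\cong N(\cV)$ for a local system $\cV$ that differs from the Voros local system by a local system with monodromy in $\{\pm1\}$.
\end{proposition}
\begin{proof}
Across each Stokes curve, identify the Borel sums of the same formal solution. The lines they span form a local system $\cF$ on $L^\circ$ with monodromy $\pm e^{V_\gamma(\hbar_0)}$, where the sign comes from $P_{od}^{-1/2}$. Around a ramification point, both $\cF$ and $\kappa$ have monodromy $-1$. So $\cV:=\kappa\otimes\cF$ extends to $L$.

Taking coefficients gives a morphism $\Sol\to p_*\nu^{-1}\cV$. Near a turning point, it consists of three linear forms $a_1,a_2,a_3$ on the plane of solutions, one for each corner. Any two are independent, so they satisfy exactly one linear relation up to scale. Because of the sign $\kappa$, the rule for crossing the first leg says that $a_2+a_3\in\bC a_1$, and likewise for the other legs. The relation is therefore $a_1+a_2+a_3=0$, and it persists along the tripod. We get a morphism of local systems $\Sol\to N(\cV)$, which is bijective off $G$ and hence everywhere.
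\end{proof}

\end{document}
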